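\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\newtheorem*{theoremB}{Theorem~\ref{thm:volume}}
\newtheorem*{theoremC}{Corollary~\ref{cor:exceptional}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\bdry}{\partial}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Non-integral Dehn surgery and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many hyperbolic knots in $S^3$ can have an integral surgery in common. For non-integral surgeries, finiteness is known when the denominator of the slope is large. We prove it for every denominator $q\geq 2$ among knots of bounded volume and, when the surgered manifold has infinite fundamental group, among knots of bounded bridge number. We also show that a knot whose volume is large in terms of its bridge number has no non-integral exceptional surgery with infinite fundamental group. The proofs drill curves from the knot exterior until the theory of the Thurston norm under Dehn filling applies.
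\end{abstract}

\maketitle

\section{Introduction}

How many knots can share a Dehn surgery?

For integral slopes the answer is infinitely many. Osoinach \cite{Oso} produced infinitely many hyperbolic knots with the same $0$--surgery by twisting along an annulus. His knots come from fillings of one link exterior, so their volumes are bounded. Abe, Jong, Luecke and Osoinach \cite{AJLO} found infinite families for every integer.

Call the slope $p/q$ \defn{non-integral} if $q\geq 2$. Distinct knots can share a surgery of any given non-integral slope \cite{HPW}, but we know of no infinite family. Cooper and Lackenby \cite{CL} proved that a given manifold is a surgery with $q>22$ on only finitely many hyperbolic knots. Their argument needs the slope to be long on the cusp. Better cusp estimates improve the constant, but they cannot reach $q=2$, because there are half-integral toroidal surgeries on hyperbolic knots \cite{GL04}. We treat all denominators at once.

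\begin{theoremA}
Let $Y$ be a closed $3$--manifold and let $\mathcal K(Y)$ be the set of hyperbolic knots in $S^3$ having a non-integral surgery homeomorphic to $Y$.
\begin{enumerate}
\item For each $V$, only finitely many knots in $\mathcal K(Y)$ have volume at most $V$.
\item If $\pi_1(Y)$ is infinite then, for each $B$, only finitely many knots in $\mathcal K(Y)$ have bridge number at most $B$.
\end{enumerate}
\end{theoremA}

By (1), twisting along a fixed collection of circles and annuli can never produce a non-integral version of Osoinach's examples. Part (2) covers families of unbounded volume, such as the closures of all braids on a given number of strands. The theorem falls short of proving that $\mathcal K(Y)$ is finite. It leaves open families in which volume and bridge number both tend to infinity, and families of unbounded volume when $\pi_1(Y)$ is finite.

Part (1) is a case of a theorem about arbitrary pairs of fillings. Osoinach's knots show that its hypothesis on the distance is sharp.

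\begin{theoremB}
Let $Y$ and $Y'$ be closed $3$--manifolds and let $V>0$. Only finitely many one-cusped hyperbolic $3$--manifolds of volume at most $V$ have a pair of slopes at distance at least $2$ whose fillings are $Y$ and $Y'$.
\end{theoremB}

The proof of (2) also bears on exceptional surgeries. It is conjectured that Seifert fibered surgeries on hyperbolic knots are integral \cite{Gor98}. Equivalently, the only non-integral exceptional surgeries should be the toroidal ones classified by Gordon and Luecke \cite{GL04}. Exceptional surgeries are excluded by large bridge distance \cite{BCJTT}. For non-integral ones, volume can replace distance.

\begin{theoremC}
For each $B$ there is a number $V(B)$ with the following property. If $K$ is a hyperbolic knot with bridge number at most $B$ and volume greater than $V(B)$, then every non-integral surgery on $K$ is hyperbolic or has finite fundamental group. If $q\geq3$, it is hyperbolic.
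\end{theoremC}

Distance $2$ is where the Thurston norm begins to control Dehn filling. Building on Gabai's work \cite{G2}, Lackenby \cite{Lac97} and Wu \cite{Wu98} showed that if one filling is reducible, then essential surfaces in a filling at distance $\Delta\geq 2$ meet the core at most $-\chi/(\Delta-1)$ times. Lackenby \cite{Lac03} deduced a finiteness theorem for such surgery curves. These results need a homology class that misses the torus being filled. Baker and Taylor \cite{BT} proved a version for classes that cross it. None of this applies directly to a knot exterior, whose non-integral fillings have no second homology.

We supply the homology by drilling. For Theorem~\ref{thm:volume} we drill the short geodesics. If a filling stays constant while they are twisted, then the twists cancel along an annulus, and the inequality of Baker and Taylor prevents this from happening in both fillings. For bounded bridge number we drill one short geodesic and one randomly chosen loop. The loop is split from the geodesic in $S^3$, and it is nearly disjoint from a surface coming from a finite cover of $Y$.

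\section{Preliminaries}

\subsection{Notation and conventions}
All $3$--manifolds and surfaces are orientable, and $3$--manifolds are connected. A compact manifold is \defn{hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and we use the same letter for the interior. We use geometrization freely. If $a$ is a slope on a boundary torus of $N$, then $N(a)$ is the filled manifold. The distance between two slopes is written $\Delta(a,b)$. A surface is \defn{essential} if it is incompressible, $\bdry$--incompressible and not $\bdry$--parallel. Removing a link always means removing an open tubular neighborhood of it.

\subsection{The Thurston norm and wrapping numbers}
Let $x$ denote the Thurston norm. For an integral class $y\in H_2(N(a),\bdry N(a))$, the \defn{winding number} $\wind(y)$ is the absolute value of its algebraic intersection number with the core of the filling. The \defn{wrapping number} $\wrap(y)$ is the least number of points in which a taut representative of $y$ meets the core. The class is \defn{exceptional} if $\wind(y)<\wrap(y)$. We use the following case of a theorem of Baker and Taylor.

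\begin{theorem}[{\cite[Theorem 4.1]{BT}}]\label{thm:BT}
Let $N$ be hyperbolic and let $a,b$ be distinct slopes on a component of $\bdry N$. Suppose that $N(a)$ and $N(b)$ are irreducible and $\bdry$--irreducible, with non-empty boundary. If $N(b)$ has an exceptional class, then every $y\in H_2(N(a),\bdry N(a))$ satisfies
\[ x(y)\geq (\Delta(a,b)-1)\wrap(y). \]
\end{theorem}

\begin{corollary}\label{cor:winding}
Let $N,a,b$ be as above, with $\Delta(a,b)\geq2$. Suppose each of $N(a)$ and $N(b)$ has a non-zero class of norm zero. Then every such class has non-zero winding number.
\end{corollary}

\begin{proof}
A non-zero class of norm zero has positive wrapping number. Otherwise it would be represented by annuli and tori in $N$, which is impossible because $N$ is hyperbolic. The inequality of Theorem~\ref{thm:BT} therefore fails in both fillings. So neither filling has an exceptional class, and winding numbers equal wrapping numbers.
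\end{proof}

\subsection{Hyperbolic geometry}
Write $E^{\geq\varepsilon}$ for the set of points of $E$ with injectivity radius at least $\varepsilon$. We need the following facts.

\begin{enumerate}
\item[(H1)] If $P$ is an essential surface in a hyperbolic manifold, then the lengths of its boundary slopes on disjoint embedded cusps sum to at most $6|\chi(P)|$. A slope of length greater than $6$ on a one-cusped manifold has hyperbolic filling \cite{Ago00,Lac00}. If the length exceeds $7$, the volume of the filling is at least a universal fraction of the original volume \cite{FKP}.

\item[(H2)] Given a compact subset of a hyperbolic manifold, an essential surface $P$ is isotopic to one with area at most $7|\chi(P)|$ in that subset. Indeed, a pleated map homotopic to $P$ has area $2\pi|\chi(P)|$. After the metric is made a product far out in the cusps, a least area representative is embedded or double covers an embedded surface \cite{FHS,Rub}.

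\item[(H3)] Given $\varepsilon,\Lambda>0$ there is $\delta>0$ with the following property \cite{FPS}. If $\zeta$ is a primitive closed geodesic of length less than $\delta$ in a hyperbolic manifold $E$, then $E-\zeta$ is hyperbolic, and the meridian of $\zeta$ has length at least $\Lambda$ on an embedded cusp. Moreover, the inclusion $E^{\geq\varepsilon}\to E-\zeta$ is isotopic to a $2$--bilipschitz embedding.
\end{enumerate}

\section{A key theorem of Gabai}

The next theorem is the inequality of Lackenby \cite{Lac97} and Wu \cite{Wu98}, which rests on Gabai's hierarchy. We need it for surfaces in finite covers, so we recall the argument.

\begin{theorem}\label{thm:gabai}
Let $W$ be a compact irreducible $3$--manifold whose boundary consists of at least three tori, and let $T$ be one of them. Assume that every torus separating $T$ from the rest of $\bdry W$ is parallel to $T$. Suppose that $W(b)$ is reducible for a slope $b$ on $T$.

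Let $P$ be an essential surface in a finite cover of $W$. If $P$ has $m$ boundary components over $T$, each projecting homeomorphically to a curve of slope $a$, then
\[ -\chi(P)\geq m\,\Delta(a,b). \]
\end{theorem}

\begin{proof}
The image of $H_2(W,\bdry W)$ in $H_1(\bdry W)$ has rank at least three, so $H_2(W,\bdry W-T)\neq0$. The proof of \cite[Theorem 1.8]{G2} gives a sequence of taut sutured manifold decompositions of $W$ along surfaces disjoint from $T$. It ends in the union of a product sutured manifold and a collar $T\times I$. The inner boundary of the collar carries at least two parallel essential sutures. Filling $T$ along any slope other than theirs leaves the sequence taut, and hence gives an irreducible manifold. So the sutures have slope $b$.

The decomposing surfaces form an essential branched surface, which fully carries an essential lamination; see \cite{GO} and \cite{Wu98}. The collar is one of its complementary regions, and the sutures are its cusps. The lamination lifts to an essential lamination of the cover. As in \cite{Wu98}, we may isotope $P$ so that it meets the lifted lamination in an essential lamination of $P$. The latter is carried by a train track whose complementary regions are $\pi_1$--injective and have non-positive index. Here the index of a region is its Euler characteristic, less $\frac12$ for each cusp and $\frac14$ for each corner on $\bdry P$. The indices sum to $\chi(P)$.

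A region containing a component of $\bdry P$ over $T$ lies in a cover of $T\times I$, so it is an annulus. As $P$ is not $\bdry$--parallel, the other end of this annulus lies on the inner boundary. That end has slope $a$, so it crosses at least $2\Delta(a,b)$ cusps. Each of these $m$ regions therefore has index at most $-\Delta(a,b)$.
\end{proof}

\section{Bounded volume}

\subsection{Repeated fillings}
We first ask how infinitely many fillings of one manifold can be homeomorphic. Arguments of this kind go back to Gordon's study of links with the same complement \cite{Gor02}. We also need to know the slopes of the resulting annulus.

\begin{lemma}\label{lem:cancel}
Let $M\not\cong T^2\times I$ be compact, irreducible and $\bdry$--irreducible, with boundary tori $T_1,\dots,T_k$, where $k\geq1$. For each $i$, let $s_i^1,s_i^2,\dots$ be distinct slopes on $T_i$ that converge in the projectivization of $H_1(T_i;\R)$ to $s_i^\infty$. Suppose the manifolds $M(s_1^n,\dots,s_k^n)$ are all homeomorphic to $Y$. Then, for some $i\neq j$, there is an essential annulus from $T_i$ to $T_j$ with boundary slopes $s_i^\infty$ and $s_j^\infty$.
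\end{lemma}

\begin{proof}
Suppose there is no such annulus. We pass to subsequences freely. If $M$ is the twisted $I$--bundle over the Klein bottle, then the fillings have finite fundamental groups of unbounded order. So we may assume it is not.

Cut $M$ along its JSJ tori. Adjacent Seifert pieces have different fibers, whichever fibrations are chosen. Call a filled torus \defn{vertical} if it lies in a Seifert piece and its limiting slope is the fiber. By assumption, no piece has two vertical tori. In a Seifert piece, write a filling slope as $u/v$, where $v$ is its distance from the fiber. The filling adds a cone point of order $v$ and changes the Euler number by $-u/v$. On a vertical torus $|u/v|\to\infty$. On any other filled torus, $u/v$ is bounded and $v\to\infty$. We may assume that each $v$ is constant or tends to infinity.

\emph{Step 1: pieces that become solid tori.}
Suppose that all but one of the boundary tori of a piece $X$ are filled, and that the result is a solid torus for all $n$. Then $X$ is Seifert fibered, and it has a vertical torus with $v=1$. Its base is either an annulus with one cone point, or a pair of pants with one further, non-vertical, filled torus.

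In both cases, the meridian of the solid torus is obtained from a slope with $u/v$ bounded by twisting along the fiber an unbounded number of times. These meridians may be assumed distinct, and they converge to the fiber of $X$. Delete $X$, and regard the adjacent torus as filled along these meridians. That torus is not vertical, so it is still true that no piece has two vertical tori. Repeat until no such $X$ remains. At least one of the remaining pieces has a filled torus.

\emph{Step 2: one closed piece.}
Suppose a single piece remains and all of its boundary is filled. If it is hyperbolic, the fillings contain arbitrarily short geodesics, which is absurd. If it is Seifert fibered, then $Y$ has fibrations for which a cone order or the Euler number is unbounded.

Up to homeomorphism, $Y$ has only finitely many fibrations, apart from those whose base is a sphere with at most two cone points. Such a base can occur here only if some $v$ equals $1$. Then there is a vertical torus, and the Euler number $e$ satisfies $|e|\to\infty$. This contradicts $|H_1(Y)|\geq|e|$.

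\emph{Step 3: the remaining case.}
Now every piece has incompressible boundary after filling. So we obtain decompositions of $Y$ along incompressible tori into hyperbolic pieces, Seifert pieces and copies of $T^2\times I$. After parallel tori are identified, $Y$ has only finitely many such decompositions up to homeomorphism. Hence no filled piece is hyperbolic and every $v$ is constant. Each filled piece is therefore Seifert fibered, and its only filled torus is vertical.

Mark slopes on the boundary of each piece that does not become $T^2\times I$. On a Seifert piece mark the fiber. On a hyperbolic piece mark the two shortest slopes on each cusp, including ties. As slopes in $M$, these do not depend on $n$. As markings of $Y$, they fall into finitely many homeomorphism classes.

Suppose no piece becomes $T^2\times I$, and let $X$ be a filled piece. On each unfilled boundary torus of $X$, the adjacent piece marks a slope other than the fiber of $X$. Filling along these slopes gives closed Seifert manifolds with unbounded Euler number. This contradicts the finiteness of the markings.

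So some piece becomes $T^2\times I$. Such a piece fibers over a pair of pants, and filling its vertical torus identifies the other two tori by an unbounded power of the Dehn twist along its fiber. Consider a maximal chain of these pieces. Consecutive fibers in the chain are different.

If the chain closes up, then $Y$ is a torus bundle whose monodromies have unbounded trace, which is absurd. Otherwise, choose a marked slope at one end that differs from the first fiber, and carry it along the chain. Its images at the other end are infinitely many slopes converging to the last fiber. Their distance from a marked slope at that end, chosen different from the last fiber, is unbounded. This again contradicts the finiteness of the markings.
\end{proof}

\subsection{Two fillings at distance at least two}

\begin{theorem}\label{thm:volume}
Let $Y$ and $Y'$ be closed $3$--manifolds and let $V>0$. Only finitely many one-cusped hyperbolic $3$--manifolds of volume at most $V$ have a pair of slopes at distance at least $2$ whose fillings are $Y$ and $Y'$.
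\end{theorem}

\begin{proof}
Suppose that $E_1,E_2,\dots$ are distinct examples, with slopes $a_n$ and $b_n$. By the theorem of J{\o}rgensen and Thurston \cite{Thu}, a subsequence has the form $E_n=N(s_1^n,\dots,s_k^n)$. Here $N$ is hyperbolic with boundary tori $T,T_1,\dots,T_k$, we have $k\geq1$, and the slopes $s_i^n$ are distinct for each $i$. We may assume that they converge projectively to $s_i^\infty$.

If the $a_n$ took infinitely many values on $T$, then $Y$ would be hyperbolic with arbitrarily short geodesics. The same holds for the $b_n$ and $Y'$. So we may assume that $a_n=a$ and $b_n=b$. Put $M=N(a)$ and $M'=N(b)$. Lemma~\ref{lem:cancel} shows that each of these is reducible, is $\bdry$--reducible, is $T^2\times I$, or contains an annulus joining two different tori with the limiting slopes.

If $k=1$, then each of $M$ and $M'$ is reducible or $\bdry$--reducible. This forces $\Delta(a,b)\leq1$, by theorems of Gordon and Luecke \cite{GL96}, Scharlemann \cite{Sch} and Wu \cite{Wu92}. Hence $k\geq2$, and a $\bdry$--reducible filling is reducible.

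Suppose that $M'$ is reducible. The manifold $M$ contains an essential sphere or annulus. Choose one that meets the core in the least number $m$ of points. Then $m\geq1$, and its intersection $P$ with $N$ is essential. Theorem~\ref{thm:gabai} gives $m\geq-\chi(P)\geq2m$, a contradiction. By symmetry, $M$ and $M'$ are both irreducible and $\bdry$--irreducible.

Each of them now contains a non-separating annulus, so Corollary~\ref{cor:winding} applies. Neither is $T^2\times I$, since there the norm vanishes on a group of rank two, which contains a non-zero class of winding number zero. So there are annuli $A\subset M$ and $A'\subset M'$ with the limiting slopes, and their winding numbers $w$ and $w'$ are non-zero.

Let $z,z'\in H_2(N,\bdry N)$ be the classes of $A\cap N$ and $A'\cap N$. The intersection number of $\bdry z$ with $\bdry z'$ on $\bdry N$ is zero, since both classes bound in $N$. On each $T_i$, each of the two classes is zero or has slope $s_i^\infty$, so $T_i$ contributes nothing. But $T$ contributes $\pm ww'\Delta(a,b)\neq0$. This contradiction proves the theorem.
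\end{proof}

\section{Bounded bridge number}

Throughout this section, $K\subset S^3$ is a hyperbolic knot with bridge number at most $B$, and $E$ is its exterior. Fix a Margulis constant $\varepsilon_0$ and put $\Theta=E^{\geq\varepsilon_0}$. Recall that $\vol\Theta$ tends to infinity with $\vol E$ \cite{Thu}.

\subsection{Sweeping out by spheres}
We use a sweepout of bounded area, in the spirit of \cite{BCW}. Let $F$ be a bridge sphere for $K$, punctured $2B$ times. Choose ideal triangulations $\tau_0,\dots,\tau_J$ of $F$ in which consecutive terms differ by a flip. Choose them so that $\tau_0$ and $\tau_J$ extend to triangulations of the upper and lower tangle exteriors, of a type that depends only on $B$. These two triangulations, together with one tetrahedron for each flip, form a fundamental cycle of $E$. Straighten it.

Let $F_j$ be the straightened map of $(F,\tau_j)$. Let $w_j$ be the multiplicity function of the chain formed by the upper triangulation and the first $j$ flips. Write $v_3$ for the largest volume of a hyperbolic tetrahedron. For some $C_0=C_0(B)$ the following hold.

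\begin{enumerate}
\item[(S1)] The area of $F_j$ is at most $A=4\pi B$.
\item[(S2)] We have $\|w_0\|_{L^1}\leq C_0$, \ $\|1-w_J\|_{L^1}\leq C_0$ \ and \ $\|w_{j+1}-w_j\|_{L^1}\leq v_3$.
\item[(S3)] Capping $F_j$ with discs arbitrarily close to $K$ gives a singular sphere in $S^3$. Away from the caps, the integer-valued function $w_j$ is the winding number of this sphere.
\end{enumerate}

\begin{lemma}\label{lem:quiet}
For each $\varepsilon\in(0,1)$ there are $R$ and $V_1$, depending only on $B$ and $\varepsilon$, with the following property. Let $\Omega\subset E$ be a connected open set whose closed $R$--neighborhood is compact. If the part of this neighborhood outside $\Omega$ lies in $E^{\geq\varepsilon}$, then $\vol\Omega\leq V_1$.
\end{lemma}

\begin{proof}
Take $R=A/\varepsilon+3$ and fix $j$. By the coarea formula, there is $r\in[1,R-1]$ such that $F_j$ meets the level set $\{d(\cdot,\Omega)=r\}$ in closed curves of total length less than $\varepsilon$. These curves bound singular discs that miss $\Omega$ and have total area at most $1$.

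The part of $F_j$ inside the level set is compact and planar. Capping it with these discs gives singular spheres of total area at most $A+1$. They lift to $\HH^3$, where they bound a chain of volume at most $(A+1)/2$. The rest of $F_j$ misses the connected set $\Omega$. So on $\Omega$, the function $w_j$ is within $(A+1)/2$ of an integer constant in the $L^1$ norm.

Thus $\int_\Omega w_j$ is always within $(A+1)/2$ of an integer multiple of $\vol\Omega$. By (S2), this integral moves from near $0$ to near $\vol\Omega$ in steps of size at most $v_3$. This bounds $\vol\Omega$.
\end{proof}

\begin{lemma}\label{lem:short}
For each $\delta>0$ there is $V_2=V_2(B,\delta)$ with the following property. If the maximal cusp of $E$ has boundary of area at most $49$ and $\vol E>V_2$, then $E$ contains a closed geodesic of length less than $\delta$.
\end{lemma}

\begin{proof}
Suppose there is no such geodesic. Then the complement of the maximal cusp lies in $E^{\geq\varepsilon}$ for some $\varepsilon=\varepsilon(\delta)<\frac12$. Let $R$ be given by Lemma~\ref{lem:quiet}, and let $d$ be the distance from the cusp. The set $\{d\leq R+2\}$ has bounded volume. Each component of $\{d>R+1\}$ that is not contained in this set contains an embedded $\varepsilon$--ball lying in it. So the number of such components is bounded. By Lemma~\ref{lem:quiet}, each has volume at most $V_1$.
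\end{proof}

\begin{lemma}\label{lem:loops}
There is $L=L(B)$ such that every point of $\Theta$ lies on a loop of length at most $L$ that is freely homotopic to a closed geodesic of length at least $1$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:quiet} to a large ball inside a larger embedded ball shows that the injectivity radius of $E$ is everywhere at most some $R_0(B)$.

Let $y\in\Theta$. Suppose that the loops at $y$ of length at most $L_1$ generate an elementary group $\Gamma$. Then the ball of radius $L_1/2$ about $y$ is isometric to a ball in $\HH^3/\Gamma$. Moving away from the axis or parabolic fixed point of $\Gamma$, we reach a point of injectivity radius greater than $R_0$ within a distance depending only on $R_0$ and $\varepsilon_0$. So, for a suitable $L_1=L_1(B)$, two of these loops generate a non-elementary group.

Up to conjugacy, such pairs lie in a compact subset of $\mathrm{PSL}_2(\mathbb C)^2$. By J{\o}rgensen's inequality, every limit of them generates a non-elementary discrete group. Such a group contains a word of translation length greater than $1$, and this is an open condition. By compactness, words of bounded length suffice.
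\end{proof}

\subsection{A split link that is nearly disjoint from a surface}
Choose $\varepsilon_1=\varepsilon_1(B)$ so that the $(L+1)$--neighborhood of $\Theta$ lies in $E^{\geq\varepsilon_1}$.

\begin{lemma}\label{lem:split}
There are $\delta_0$ and $V_3$, depending only on $B$, with the following property. Suppose that $\vol E>V_3$ and that $\zeta_1$ is a primitive closed geodesic of length less than $\delta_0$. Let $P$ be a smooth map of a surface to $E$ whose area in $E^{\geq\varepsilon_1}$, counted with multiplicity, is $\mathcal A$. Then there is a knot $\zeta_2\subset E^{\geq\varepsilon_1}$ such that:
\begin{enumerate}
\item $S^3-(\zeta_1\cup\zeta_2)$ is reducible;
\item $\zeta_2$ is not freely homotopic in $E$ to any power of $\zeta_1$, including the trivial power;
\item $P$ meets $\zeta_2$ transversally in at most $\mathcal A/300$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
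By (S2), the volume of $\Theta\cap\{w_j\leq0\}$ moves from near $\vol\Theta$ to near $0$ in steps of size at most $v_3$. If $V_3$ is large, we can fix $j$ so that the sets $\Theta\cap\{w_j\leq0\}$ and $\Theta\cap\{w_j\geq1\}$ each have volume at least $\frac13\vol\Theta$.

We first move $F_j$ off $\zeta_1$. If $\delta_0$ is small, then $\zeta_1$ has a tube disjoint from $E^{\geq\varepsilon_1}$ whose radius $R_1$ is as large as we please. By the coarea formula, $F_j$ meets some concentric torus $T_r$, with $R_1/2\leq r\leq R_1$, in curves of total length less than $1$. This is less than the length of the meridian of $T_r$.

Each piece of $F_j$ inside $T_r$ is planar, and its boundary is homologous in $T_r$ to a multiple of the meridian. By the length bound, that multiple is zero. Since $\pi_1(T_r)$ is abelian, the piece may be replaced by a map into $T_r$ with the same boundary. We obtain a singular sphere $F'$ in $S^3-\zeta_1$. It agrees with the capped $F_j$ outside the tube, and its winding number there is still $w_j$. Let $w^*$ be its winding number at $\zeta_1$. By the choice of $j$, there is a set $G\subset\Theta$ of volume at least $\frac13\vol\Theta$ on which $w_j\neq w^*$.

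We now choose $\zeta_2$ at random. Let $\rho=\varepsilon_1/100$, and let $\{y_i\}$ be a maximal $\rho$--separated subset of $\Theta$. Take a geodesic loop $\gamma_i$ at $y_i$ as in Lemma~\ref{lem:loops}, and subdivide it, starting at $y_i$, into segments of length between $5\rho$ and $10\rho$. Move each subdivision point independently and uniformly within the $\rho$--ball about it, and join consecutive points by geodesics. This gives a random loop $\gamma_i'\subset E^{\geq\varepsilon_1}$ homotopic to $\gamma_i$. It is almost surely embedded and transverse to $F_j$ and $P$.

By Crofton's formula, the expected number of intersections of one random segment with a surface is at most a constant times the area of the surface near that segment. Each point of $E^{\geq\varepsilon_1}$ is near only boundedly many of the segments. So there is $C=C(B)$ with
\[ \sum_i\mathbb E\,|\gamma_i'\cap F_j|\leq CA \qquad\text{and}\qquad \sum_i\mathbb E\,|\gamma_i'\cap P|\leq C\mathcal A. \]
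By Markov's inequality, the probabilities that $\gamma_i'$ meets $F_j$ or violates (3) sum to at most $C(A+300)$. On the other hand, the $\rho$--balls about the $y_i$ cover $G$. So the probabilities that the base point of $\gamma_i'$ lies in $G$ sum to at least $c\vol\Theta$, for some $c=c(B)>0$. If $V_3$ is large, some $\gamma_i'$ is based in $G$, misses $F_j$ and satisfies (3). Call it $\zeta_2$.

The sphere $F'$ misses $\zeta_1\cup\zeta_2$ and has different winding numbers at the two components. So it is non-zero in $H_2(S^3-(\zeta_1\cup\zeta_2))$, and (1) follows from the sphere theorem.

Finally, $\gamma_i$ determines an isometry of $\HH^3$ that has translation length at least $1$ and moves a lift of $y_i$ by at most $L$. Its axis is therefore within bounded distance of that lift. Every lift of $\zeta_1$ is at distance at least $R_1$ from it. This proves (2) when $R_1$ is large.
\end{proof}

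\subsection{Surfaces in covers of the surgered manifold}

\begin{lemma}\label{lem:surface}
Let $Y$ be closed and irreducible, with infinite fundamental group. There is a constant $C_Y$, equal to $0$ if $Y$ is not hyperbolic, with the following property. Let $\kappa\cup\zeta\subset Y$ be a link with hyperbolic exterior. Then some finite cover of $Y$ contains a closed connected surface $\widehat P$, meeting the preimages of $\kappa$ and $\zeta$ in $m$ and $n$ points, such that:
\begin{enumerate}
\item the punctured surface $P$ is essential in the cover of the link exterior, and $\chi(P)<0$;
\item either $\chi(\widehat P)\geq0$, or else $n\geq1$ and $-\chi(\widehat P)\leq C_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $Y$ is not hyperbolic. Then some finite cover contains an incompressible torus $\widehat P$. Isotope it to minimize $m+n$. Then $P$ is incompressible, and $m+n>0$ because the cover of the link exterior is atoroidal. An incompressible surface with $\chi<0$ in an irreducible manifold with toroidal boundary is essential.

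Now let $Y$ be hyperbolic, and suppose that $\zeta$ is not null-homotopic. By \cite{KM,BW}, there are finitely many closed quasi-Fuchsian surfaces in $Y$ with the following property: the ends of the axis of any non-trivial element of $\pi_1(Y)$ are separated by a translate of one of their limit circles. By \cite{Ago13}, each of these surfaces lifts to an embedding in a finite cover. So we may choose an embedded lift $\widehat P$ such that every isotopic surface meets the preimage of $\zeta$. Isotope it to minimize $m+n$, and let $C_Y$ bound $-\chi$ for the finitely many surfaces.

Finally, suppose that $Y$ is hyperbolic and $\zeta$ is null-homotopic. A lift of $\zeta$ to $\HH^3$ lies in a ball. By residual finiteness, some finite cover $\widetilde Y$ contains a lift $\zeta^0$ that lies in a ball. Among the essential spheres in $\widetilde Y-\zeta^0$, choose $\widehat P$ to minimize $m+n$. A compression of $P$ would give such a sphere with fewer punctures, so $P$ is incompressible. It is not $\bdry$--parallel, because $\widehat P$ is essential. Since the cover of the link exterior is hyperbolic, $P$ has at least three punctures.
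\end{proof}

\subsection{The volume bound}

\begin{theorem}\label{thm:bridge}
Let $Y$ be a closed $3$--manifold with infinite fundamental group. For each $B$ there is $V(B,Y)$ such that every knot in $\mathcal K(Y)$ with bridge number at most $B$ has volume at most $V(B,Y)$. If $Y$ is not hyperbolic, the bound depends only on $B$.
\end{theorem}

\begin{proof}
Let $Y=E(a)$, where $\Delta(a,\mu)\geq2$ and $\mu$ is the meridian of $K$. Let $\kappa\subset Y$ be the core. The manifold $Y$ is irreducible by \cite{GL87}. Suppose that $\vol E$ is large. By (H1), both $a$ and $\mu$ then have length at most $7$, so the maximal cusp has boundary of area at most $49$.

Put $\Lambda=60+18C_Y$. Choose $\delta\leq\delta_0$ so that (H3) holds for $\varepsilon_1$ and $\Lambda$. By Lemma~\ref{lem:short}, there is a primitive closed geodesic $\zeta_1\subset E$ of length less than $\delta$. Apply Lemma~\ref{lem:surface} to $\kappa\cup\zeta_1$. We obtain surfaces $\widehat P$ and $P$, with $m$ punctures over $\kappa$ and $n_1$ punctures over $\zeta_1$. Set
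\[ X=-\chi(P)=m+n_1-\chi(\widehat P)>0. \]
By (H1),
\[ n_1\Lambda\leq 6X, \tag{$*$} \]
so in particular $n_1\leq X/10$.

By (H2) and (H3), we may isotope $P$ so that its projection to $E$ has area at most $28X$ in $E^{\geq\varepsilon_1}$. Let $\zeta_2$ be given by Lemma~\ref{lem:split}. Then $P$ meets the preimage of $\zeta_2$ in at most $X/10$ points. Isotope $P$, in the cover of $E-\zeta_1$, to minimize this number, and call the minimum $n_2$. The surface $P'$ obtained by puncturing $P$ at these points is essential in the cover of
\[ W=E-(\zeta_1\cup\zeta_2). \]

We check that Theorem~\ref{thm:gabai} applies to $W$, with $T=\bdry E$ and $b=\mu$. Both $\zeta_1$ and $\zeta_2$ are homotopically non-trivial in $E$, so $W$ is irreducible. Consider a torus that separates $T$ from $\zeta_1\cup\zeta_2$ and is not parallel to $T$. It compresses in $E$. The side containing $\zeta_1\cup\zeta_2$ is therefore a solid torus or lies in a ball. Since $\zeta_1$ is primitive, either possibility contradicts Lemma~\ref{lem:split}(2). Lastly, $W(\mu)$ is reducible by Lemma~\ref{lem:split}(1).

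Theorem~\ref{thm:gabai} now gives
\[ X+n_2=-\chi(P')\geq 2m=2\big(X-n_1+\chi(\widehat P)\big). \tag{$\dagger$} \]
Since $2n_1+n_2\leq\frac3{10}X$, it follows that $\frac7{10}X\leq-2\chi(\widehat P)$. Hence $\chi(\widehat P)<0$. By Lemma~\ref{lem:surface}(2), we then have $n_1\geq1$ and $X\leq3C_Y$. But $(*)$ gives $X\geq\Lambda/6>3C_Y$, a contradiction.

The constants depend on $Y$ only through $C_Y$ and, when $Y$ is hyperbolic, through its volume. This proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:exceptional}
For each $B$ there is a number $V(B)$ with the following property. If $K$ is a hyperbolic knot with bridge number at most $B$ and volume greater than $V(B)$, then every non-integral surgery on $K$ is hyperbolic or has finite fundamental group. If $q\geq3$, it is hyperbolic.
\end{corollary}

\begin{proof}
The first statement is the last assertion of Theorem~\ref{thm:bridge}. A surgery on a hyperbolic knot that has finite fundamental group has $q\leq2$, by \cite{BZ}.
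\end{proof}

\begin{theorem}\label{thm:main}
Let $Y$ be a closed $3$--manifold and let $\mathcal K(Y)$ be the set of hyperbolic knots in $S^3$ having a non-integral surgery homeomorphic to $Y$.
\begin{enumerate}
\item For each $V$, only finitely many knots in $\mathcal K(Y)$ have volume at most $V$.
\item If $\pi_1(Y)$ is infinite then, for each $B$, only finitely many knots in $\mathcal K(Y)$ have bridge number at most $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:volume}, with $Y'=S^3$, leaves only finitely many exteriors of volume at most $V$. Each exterior determines its knot up to mirror image \cite{GL89}. This proves (1). Part (2) follows from (1) and Theorem~\ref{thm:bridge}.
\end{proof}

\begin{remark}
The bridge number enters only through the area bound (S1), which is used to find a short geodesic and a second knot split from it. The hypothesis $q\geq2$ enters the volume bound through the factor $2$ in $(\dagger)$. For integral slopes that inequality gives no information.
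\end{remark}

\begin{question}
Are the bridge numbers of the knots in $\mathcal K(Y)$ bounded in terms of $Y$? When $\pi_1(Y)$ is infinite, Theorem~\ref{thm:main} shows that this is equivalent to the finiteness of $\mathcal K(Y)$.
\end{question}

\end{document}
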